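# Acute arrangements: ∨-systems and inscribed zonotopes beyond E₈

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify irreducible Euclidean ∨-systems of rank at least 9, and prove the Manecke–Sanyal conjecture on inscribed zonotopes in the same range. In ranks 3 to 8 we show that only finitely many combinatorial types occur in either problem. Both results come from one theorem: an irreducible arrangement of rank at least 9 whose dihedral angles are acute, except for right angles where only two hyperplanes meet, is of type A or lies between types D and B. The threshold 9 is sharp.

## 1. Introduction

All arrangements are finite, real, central and essential.

### Two open problems

**∨-systems.** Veselov [V] introduced ∨-systems in 1999 to describe logarithmic solutions of the WDVV equations. A *Euclidean ∨-system* is a finite set $\mathcal V$ of pairwise non-proportional nonzero vectors in a Euclidean space such that:

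- (V1) $\sum_{\alpha\in\mathcal V}(x,\alpha)^2=|x|^2$ for all $x$.
- (V2) If a plane $\Pi$ contains at least three vectors of $\mathcal V$, then $\sum_{\alpha\in\mathcal V\cap\Pi}(x,\alpha)^2$ is proportional to $|x|^2$ on $\Pi$.
- (V3) If a plane contains exactly two vectors of $\mathcal V$, they are orthogonal.

Their classification is open. Chalykh and Veselov [CV] found the families

$$A_r(c)=\{\sqrt{c_ic_j}\,(e_i-e_j)\}_{0\le i<j\le r},$$

$$B_r(c)=\{\sqrt{c_ic_j}\,(e_i\pm e_j)\}_{1\le i<j\le r}\cup\{\sqrt{2c_i(c_i+c_0)}\,e_i\}_{1\le i\le r},$$

considered up to linear isomorphism and signs. The $c_i$ are positive, except that in $B_r(c)$ we allow any $c_0\ge-\min_{i\ge1}c_i$ and omit zero vectors.

The best previous result is due to de Borbon, Panov and Veselov [BPV]. They proved that the arrangement of a Euclidean ∨-system is simplicial, and determined which known simplicial line arrangements carry ∨-systems. Using Cuntz's enumeration [C2], they classified the systems of rank 3 with at most 27 vectors. Feigin and Veselov [FV] conjecture that the arrangement of a ∨-system is always free.

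**Inscribed zonotopes.** An arrangement is *strongly inscribable* if its fan is the normal fan of a zonotope with all vertices on a sphere. Manecke and Sanyal [MS] conjecture that every irreducible strongly inscribable arrangement of rank at least 3 is combinatorially a restriction of a reflection arrangement.

They proved simpliciality and verified the conjecture on the Grünbaum–Cuntz catalogue of simplicial line arrangements. They also proved finiteness in each rank, assuming that this catalogue is complete. A sporadic arrangement outside the catalogue has since been found [S].

### New results

Call an arrangement in a Euclidean space **acute** if the following holds at every intersection of codimension two. If exactly two hyperplanes meet there, they are orthogonal. If more meet, the angles between consecutive hyperplanes are less than $\pi/2$.

Call an arrangement **classical** if there are pairwise orthogonal nonzero vectors $e_i$, of arbitrary lengths, such that its normals are either

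- all $e_i-e_j$ with $0\le i<j\le r$, or
- all $e_i\pm e_j$ with $1\le i<j\le r$, together with some of the $e_i$.

Up to linear isomorphism, a classical arrangement is a restriction of a reflection arrangement of type $A$ or $D$.

**Theorem A.** *Every irreducible acute arrangement of rank at least 9 is classical.*

The reflection arrangement $E_8$ shows that 9 cannot be lowered.

A line arrangement is *regular* if it is projectively equivalent to the sides and symmetry axes of a regular $m$-gon, possibly with the line at infinity added when $m$ is even.

**Theorem B.** *There is a constant $N$ such that every irreducible acute arrangement of rank $3\le r\le8$ with more than $N$ hyperplanes has rank 3 and is regular.*

**Theorem C.** *Every irreducible Euclidean ∨-system of rank $r\ge9$ is equivalent to some $A_r(c)$ or $B_r(c)$, and so satisfies the Feigin–Veselov conjecture. The irreducible Euclidean ∨-systems of ranks 3 to 8 have a bounded number of vectors.*

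**Theorem D.** *The Manecke–Sanyal conjecture holds in every rank $r\ge9$. In each rank $r\ge3$ there are only finitely many combinatorial types of irreducible strongly inscribable arrangements. In particular, the conjecture has at most finitely many counterexamples in all ranks together.*

We do not determine the finite list of types in ranks 3 to 8, and we give no numerical value for $N$. The proof of Theorem A is elementary and uses no computer or earlier classification. Theorem B uses a theorem of Panov and Tahar [PT].

### Method

We use sign coherence and wall crossing, as in Cuntz's paper on crystallographic arrangements [C1]. He imposes one condition, integrality, on the simple roots of every chamber. Sign coherence of roots then controls wall crossing and produces a Weyl groupoid.

Our condition is acuteness. Sign coherence now forces many pairs of roots to have non-positive inner product, and this restricts the diagram of every chamber. The orbit of a simple root under crossing the other walls spans a polytope, from which we recover the arrangement. Integrality becomes a conclusion, since classical arrangements are crystallographic [CH].

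Diagrams of general simplicial arrangements were studied in [CM]. Lemma 3.1 is an analogue of the familiar linear independence of antichains in a root poset.

## 2. Bases and wall crossing

Let the arrangement lie in a Euclidean space $E$ of dimension $r$. A *root* is any nonzero vector normal to one of its hyperplanes, so roots may be rescaled freely. Linearly independent roots $\alpha,\beta$ form a *simple pair* if no $\alpha-\lambda\beta$ with $\lambda>0$ is a root. Acuteness is equivalent to the following two conditions.

- **(A1)** A simple pair satisfies $(\alpha,\beta)\le0$. Equivalently, if independent roots satisfy $(\alpha,\beta)<0$, then $\alpha+\lambda\beta$ is a root for some $\lambda>0$.
- **(A2)** If a simple pair is orthogonal, then no $\alpha+\lambda\beta$ with $\lambda>0$ is a root.

We assume acuteness throughout Sections 2–7. We use the standard fact:

- **(H)** Vectors in an open half-space with pairwise non-positive inner products are linearly independent.

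The inward normals to the walls of a chamber are the extreme rays of its dual cone, and every root lies in this cone or its negative. So any two of these normals form a simple pair. By (H) they form a basis, and the arrangement is simplicial.

We call such a basis $\Delta$, taken up to positive rescaling, a *base*. The coordinates of a root in $\Delta$ are all non-negative or all non-positive. This is *sign coherence*; compare [C1, Lemma 2.2]. The *diagram* of $\Delta$ has vertex set $\Delta$, with an edge $\alpha\beta$ when $(\alpha,\beta)<0$.

A *flat* is a subspace $Y$ spanned by roots. The roots in $Y$ define an acute arrangement in $Y$. We write $E/Y$ for the arrangement in $Y^\perp$ whose roots are the nonzero orthogonal projections of roots. The following is a standard property of simplicial arrangements.

- **(B)** A subset $J$ of a base $\Delta$ is a base of $Y=\operatorname{span}J$, and $\Delta\setminus J$ projects to a base of $E/Y$. Conversely, a base of a flat $Y$ and a base of $E/Y$ arise in this way from a unique base of $E$.

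For the converse, take the chamber containing $x+\varepsilon x'$, where $x\in Y^\perp$ and $x'\in Y$ lie in the two given chambers.

**Lemma 2.1.** *The supports of roots with respect to $\Delta$ are exactly the nonempty connected subsets of its diagram. Hence the arrangement is irreducible if and only if the diagram is connected.*

*Proof.* Let $x$ be a positive root, and let $\beta\in\Delta$ lie outside its support and be adjacent to it. Then $(x,\beta)<0$, so some $x+\lambda\beta$ with $\lambda>0$ is a root. By induction, every connected set is a support.

Conversely, suppose that $x=x_1+x_2$ is a positive root, with $x_1,x_2\neq0$ supported in disjoint sets $I_1,I_2$ that have no edges between them. Keeping $x_2$ fixed, choose $x_1$ with the smallest coordinate sum. Since $(x,x_1)>0$, some $\alpha\in I_1$ has $(x,\alpha)>0$. Thus some $x-\lambda\alpha$ with $\lambda>0$ is a root, necessarily positive. Minimality gives $x_1=\lambda\alpha$. Now $x_2,\alpha$ is an orthogonal simple pair, and $x$ contradicts (A2). ∎

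To *eliminate* a vertex of a graph means to delete it and join its neighbours pairwise.

**Lemma 2.2.** *Each $E/Y$ is acute. For $\gamma\in\Delta$, the diagram of the projected base of $E/\mathbb R\gamma$ is obtained by eliminating $\gamma$.*

*Proof.* It suffices to treat $Y=\mathbb R\gamma$. For distinct $\alpha,\beta\in\Delta\setminus\{\gamma\}$, the projections satisfy
$$(\bar\alpha,\bar\beta)=(\alpha,\beta)-\frac{(\alpha,\gamma)(\beta,\gamma)}{|\gamma|^2}\le0.$$
Equality holds exactly when no connected subset of $\{\alpha,\beta,\gamma\}$ contains both $\alpha$ and $\beta$. In that case no $\bar\alpha+\lambda\bar\beta$ with $\lambda>0$ is a root, by Lemma 2.1. By (B), every simple pair of $E/Y$ arises in this way from some base containing $\gamma$. ∎

**Lemma 2.3.** *Crossing the wall $\gamma^\perp$, for $\gamma\in\Delta$, changes the diagram only in edges between neighbours of $\gamma$.*

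*Proof.* By (B), the new base consists of $-\gamma$ and roots $\alpha+c_\alpha\gamma$ for $\alpha\in\Delta\setminus\{\gamma\}$; compare [C1, Lemma 2.9]. Adjacency to $\gamma$ is preserved, because it means that the plane of $\alpha$ and $\gamma$ contains at least three root lines. If $\alpha$ is not adjacent to $\gamma$, then $c_\alpha=0$ and $(\alpha,\beta+c_\beta\gamma)=(\alpha,\beta)$. ∎

By the Sylvester–Gallai theorem, every arrangement of rank 3 has a plane with exactly two root lines. With (B), this gives:

- **(SG)** Every acute arrangement of rank 3 has a base whose diagram is not a triangle.

## 3. The possible diagrams

**Lemma 3.1.** *A family of nonempty connected subsets of a diagram, none containing another, has at most $r$ members.*

*Proof.* Choose positive roots with these supports. For two of them, $x-\lambda x'$ has coordinates of both signs for every $\lambda>0$. So they form a simple pair, and (H) applies. ∎

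By a *leg* we mean a path attached by one end. Its length is its number of vertices.

**Proposition 3.2.** *Every diagram of an irreducible acute arrangement is one of the following:*

1. *a path;*
2. *a vertex with three legs, one of which has length 1;*
3. *a triangle with at most two legs, attached at different vertices.*

*Proof.* The class of these diagrams is closed under elimination and under taking connected induced subgraphs. It obeys three restrictions.

(a) There are no more edges than vertices, by Lemma 3.1.

(b) No connected set has four neighbours outside it. Otherwise, eliminating that set produces $K_4$, contrary to (a).

(c) A triangle with a pendant vertex at each corner does not occur. It has six vertices and seven connected triples.

If the diagram is a tree, (b) shows that it has at most three leaves. If it had three legs of length at least 2, eliminating the centre would contradict (c).

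Otherwise, by (a), there is exactly one cycle. If it is a triangle, then (b) and (c) give case 3.

Suppose that the cycle has length at least 4. If an outside vertex $w$ is adjacent to a cycle vertex $u$, restrict to the cycle and $w$, and eliminate $u$. The result contradicts (a). So the whole diagram is a cycle. By Lemma 2.3 and (a), it remains a cycle after every wall crossing. Thus every base has a cycle as its diagram. By (B) and Lemma 2.2, every base of a quotient $E/Y$ of rank 3 then has a triangle as its diagram. This contradicts (SG). ∎

## 4. The polytope of a simple root

Assume that the arrangement is irreducible and $r\ge2$. Fix a base $\Delta$ and $b\in\Delta$. Let $Y=\operatorname{span}(\Delta\setminus\{b\})$, and let $y$ be its unit normal with $(y,b)>0$. Put
$$S=\{s\in Y: y+s\text{ is a root}\},\qquad L=y+S,\qquad Q=\operatorname{conv}S.$$
The set $S$ is finite, and every root outside $Y$ is a multiple of an element of $L$. By (B), each base $J$ of $Y$ is completed to a base of $E$ by a unique $y+q_J\in L$.

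**Lemma 4.1.**

1. *The vertices of $Q$ are the $q_J$, and its edges are parallel to roots. The point $-q_J$ lies in the closed chamber of $J$.*
2. *The origin is an interior point of $Q$ in $Y$.*
3. *If $s\in S$ and a root $\gamma\in Y$ satisfy $(s,\gamma)<0$, then $s+\lambda\gamma\in S$ for some $\lambda>0$.*
4. *If $q\ne q'$ are vertices and $q-q'$ is not a root, then $y+q,\ y+q'$ is a simple pair.*

*Proof.* (1) Sign coherence gives $S\subset q_J+\operatorname{cone}J$. So every linear functional in the open chamber of $J$ has its unique minimum on $Q$ at $q_J$. Hence the fan of the arrangement in $Y$ refines the normal fan of $Q$, which gives the first sentence. The second follows from $(q_J,\alpha)\le0$ for $\alpha\in J$.

(2) Let $0\ne x\in Y$, and choose $J$ with $(x,\alpha)\ge0$ for all $\alpha\in J$. Split $x=x_+-x_-$ according to the signs of its coordinates in $J$. Then $0\le(x,x_-)\le-|x_-|^2$, so $x_-=0$. The support of $x$ is a union of components of $J$, since an outside neighbour would have negative inner product with $x$. By irreducibility, every component is adjacent to $y+q_J$. Thus $(x,q_J)<0$. So every nonzero linear functional on $Y$ is negative somewhere on $Q$.

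(3) This is (A1).

(4) A root $(y+q)-\lambda(y+q')$ with $0<\lambda\ne1$ would give a point of $S$ on the line $qq'$ outside the segment $[q,q']$. This is impossible for two vertices. ∎

Suppose that $\Delta\setminus\{b\}=T\sqcup Z$, with no edges between $T$ and $Z$. We allow $Z=\emptyset$. Put $U=\operatorname{span}T$ and $W=\operatorname{span}Z$. These spaces are orthogonal, and every root of $Y$ lies in one of them.

Crossing a wall with root in $U$ changes $q_J$ only by a vector of $U$, and likewise for $W$. Thus each component of $q_J$ depends only on the corresponding part of $J$. It follows that
$$Q=Q_T\times Q_Z,\qquad Q_T\subset U,\quad Q_Z\subset W.$$

Call a nonempty $T$ a **tail at $b$** if distinct vertices of $Q_T$ have negative inner product. Its length is $|T|$.

**Lemma 4.2.** *If $T$ and $Z$ are both nonempty, at least one of them is a tail at $b$.*

*Proof.* Take vertices $v\ne v'$ of $Q_T$ and $q\ne q'$ of $Q_Z$. The vector $(v+q)-(v'+q')$ lies in neither $U$ nor $W$, so it is not a root. Lemma 4.1(4) gives $1+(v,v')+(q,q')\le0$. So the two polytopes cannot both have a pair of vertices with non-negative inner product. ∎

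**Lemma 4.3.** *Let $T$ be a tail of length $k$. Then $Q_T$ is a simplex with vertices $v_0,\dots,v_k$, and there is $\kappa>0$ with $(v_i,v_j)=-\kappa$ for all $i\ne j$. The roots in $U$ are exactly the multiples of the $v_i-v_j$. The diagram on $T\cup\{b\}$ is a path with endpoint $b$.*

*Proof.* At most $k+1$ vectors in $\mathbb R^k$ have pairwise negative inner products. So the $k$-dimensional polytope $Q_T$ is a simplex. Its edge vectors $v_i-v_j$ are roots by Lemma 4.1(1).

Write a root of $U$ as $\gamma=\sum c_jv_j$ with $\sum c_j=0$. If $(\gamma,v_i)\ne0$, Lemma 4.1(3) gives $v_i+\lambda\gamma\in Q_T$ for some $\lambda\ne0$. Therefore:

(∗) If $(\gamma,v_i)\neq0$, no two of the $c_j$ with $j\ne i$ have opposite signs.

Applied to $\gamma=v_j-v_l$, this gives $(v_i,v_j)=(v_i,v_l)$ for distinct $i,j,l$. So all these products have a common value $-\kappa$.

For a general root we now have $(\gamma,v_i)=c_i(|v_i|^2+\kappa)$. If three coefficients were nonzero, we could choose two of opposite signs and apply (∗) to a third, a contradiction. So $\gamma$ is a multiple of some $v_i-v_j$.

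After renumbering and rescaling, $T=\{v_1-v_0,\dots,v_k-v_{k-1}\}$, and the $U$-component of $b$ is $v_0$. The last assertion follows by computing inner products. ∎

### Coordinates attached to a tail

Put $u_i=y+v_i$. These vectors form a basis of $W^\perp$, and
$$(u_i,u_j)=1-\kappa\qquad(i\ne j).$$
Each $x\in L$ has the form
$$x=\sum_i t_iu_i+z,\qquad t_i\ge0,\quad \sum_i t_i=1,\quad z\in Q_Z.$$
Write $\sigma(x)=\{i:t_i>0\}$. The set $L$ contains all $u_i+q$ with $q$ a vertex of $Q_Z$; we call these roots *extreme*. If $Z$ is empty, then $Q_Z=\{0\}$.

The only roots with $u$-coordinates of both signs are the multiples of the $u_i-u_j$. This gives the following rule, both in $E$ and in $E/W$.

**Exchange rule.** *If $x,x'\in L$ and neither of $\sigma(x),\sigma(x')$ contains the other, then $x,x'$ is a simple pair unless $x-x'$ is a multiple of some $u_i-u_j$. In that case, $\sigma(x')$ is obtained from $\sigma(x)$ by exchanging one element.*

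## 5. Long tails

Throughout this section, $T$ is a tail at $b$ of length $k$, with constant $\kappa$.

**Lemma 5.1.** *If $k\ge3$ and $\kappa\le1$, the arrangement is classical.*

*Proof.* We begin with three observations.

(i) *If $x\in L$ is not extreme and $\sigma(x)\ne\{0,\dots,k\}$, then $\kappa=1$ and $z=0$.*

Choose $l\notin\sigma(x)$. For every vertex $q$ of $Q_Z$, the exchange rule gives
$$0\ge(x,u_l+q)=1-\kappa+(z,q).$$
The claim follows because the origin is interior to $Q_Z$ in $W$.

(ii) *If some $x\in L$ has $\sigma(x)=\{0,\dots,k\}$, then some $x'\in L$ has $\sigma(x')=\{1,\dots,k\}$.*

Choose such an $x$ with $t_0/t_1$ minimal, and choose a vertex $q$ with $(z,q)\ge0$. Then $(x,u_0+q)>0$, so $x-\lambda(u_0+q)$ is a root for some $\lambda>0$. It has at least two positive $u$-coordinates, so it is a positive multiple of some $x'\in L$. The ratio $t_0/t_1$ has decreased, and must therefore be zero.

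(iii) *Distinct vertices $q,q'$ of $Q_Z$ satisfy $(q,q')\le\kappa-1$. If the inequality is strict, $L$ meets the open segment from $u_0+q$ to $u_1+q'$.*

This follows from the exchange rule and (A1).

**Case $\kappa<1$.** By (i) and (ii), all elements of $L$ are extreme. By (iii), $Z$ is empty or a tail. Let $q_0,\dots,q_d$ be the vertices of $Q_Z$, where $d=|Z|$. By Lemma 4.3, the root lines are spanned by the differences of the $r+1$ affinely independent points
$$u_0,\dots,u_k,\ -q_0,\dots,-q_d.$$

Call these points $p_0,\dots,p_r$. Differences on disjoint pairs of indices are orthogonal, since their plane contains no other root line. So $d_i=(p_i-p_j,p_i-p_l)$ does not depend on the distinct indices $j,l\neq i$. It is positive by (A1) and (A2), and $|p_i-p_j|^2=d_i+d_j$. Thus the $p_i-p_j$ have the same Gram matrix as the $e_i-e_j$, for orthogonal vectors with $|e_i|^2=d_i$.

**Case $\kappa=1$.** The $u_i$ are now orthogonal. In $E/W$, the vectors $u_i$, $u_j$ and $u_i-u_j$ are roots. By (A2), the pair $u_i,-u_j$ is not simple. Hence every two-element set $\{i,j\}$ equals $\sigma(x)$ for some $x\in L$. By (i), any such $x$ has $z=0$.

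Suppose that $\sigma(x)$ is a proper subset with at least three elements. Choose $i\in\sigma(x)$, $l\notin\sigma(x)$, and $x'\in L$ with $\sigma(x')=\{i,l\}$. Then $(x,x')>0$, contrary to the exchange rule. Together with (ii), this shows that $|\sigma(x)|\le2$ for all $x\in L$.

Elements with supports $\{i,j\}$ and $\{i,l\}$, where $j\neq l$, have positive inner product. By the exchange rule they have the same coordinate $t_i$. So this coordinate has a value $\tau_i$ depending only on $i$. Since $\tau_i+\tau_j=1$ for all $i\ne j$, every $\tau_i$ equals $1/2$. Thus $L$ consists of the extreme roots, all $(u_i+u_j)/2$, and possibly some $u_i$.

By (iii), distinct vertices of $Q_Z$ are now orthogonal or negatives of each other. Since the origin is interior, $Q_Z=\operatorname{conv}\{\pm w_1,\dots,\pm w_d\}$ for an orthogonal basis of $W$, unless $W=0$. Its edges give the roots $w_i\pm w_j$.

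Let $\gamma=\sum c_jw_j$ be a root with $c_i\ne0$, say $c_i<0$. Lemma 4.1(3) gives $w_i+\lambda\gamma\in Q_Z$ for some $\lambda>0$. Hence $\sum_{j\ne i}|c_j|\le|c_i|$. This holds for every nonzero $c_i$, so $\gamma$ is a multiple of some $w_i$ or $w_i\pm w_j$.

The arrangement is therefore classical with respect to the orthogonal basis formed by the $u_i$ and the $w_j$. ∎

**Lemma 5.2.** *If $k\ge5$, then $\kappa\le1$.*

*Proof.* Suppose that $\kappa>1$, and work in the acute arrangement $E/W$. There the $u_i$ are roots with pairwise negative inner products. If $x$ is a root with non-negative $u$-coordinates and $l\notin\sigma(x)$, then $(x,u_l)<0$. So some $x+\lambda u_l$ with $\lambda>0$ is a root. By induction, every nonempty subset of $\{0,\dots,k\}$ is the support of a non-negative root.

Choose such roots with the seven supports
$$\{0,1\},\ \{2,3\},\ \{4,5\},\ \{0,2,4\},\ \{0,3,5\},\ \{1,2,5\},\ \{1,3,4\}.$$
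None contains another, and no two differ by exchanging one element. The seven roots therefore have pairwise non-positive inner products. They lie in an open half-space of the six-dimensional space $\operatorname{span}(u_0,\dots,u_5)$, contrary to (H). ∎

**Lemma 5.3.** *Suppose that $\Delta$ contains the disjoint sets $T$, $\{b,c\}$ and $T'$, where $b$ and $c$ are adjacent and $T'$ is a tail at $c$. If both tails have length at least 3, then $\kappa\le1$.*

*Proof.* Passing to the quotient by an element of $Z$ leaves $y$ and $Q_T$ unchanged. The same holds for the tail $T'$. So we may eliminate all other vertices and assume that $\Delta=T\sqcup\{b,c\}\sqcup T'$.

Normalize $b=u_0+q$, and put $b_i=u_i+q$. Define roots $c_0=c,c_1,\dots$ in the same way from $T'$. The $b_i$ span $\operatorname{span}(T\cup\{b\})$, the $c_j$ span $W$, and together they form a basis of $E$. There are constants $g>0$, $A$ and $A'$ such that
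$$(b_i,c_j)=-g,\qquad (b_i,b_l)=A,\qquad (c_j,c_m)=A'$$
for $i\ne l$ and $j\ne m$. By Lemma 4.3, $A=1-\kappa+|q|^2$ and $|c_j|^2>A'$.

Consider a root that is not a multiple of any $b_i-b_l$ or $c_j-c_m$. Its $b_i$-coordinates equal its $u_i$-coordinates, so they have a common sign, allowing zeros. Their sum is its coefficient of $b$ in $\Delta$. The same holds for the $c_j$. By sign coherence in $\Delta$, all its coordinates in the new basis have a common sign.

Consequently, two roots that are non-negative in this basis and have incomparable supports form a simple pair, unless their supports differ by exchanging one element.

By (A1), there are roots $x_{ij}=b_i+\lambda_{ij}c_j$ with $\lambda_{ij}>0$. For $l\ne i$ and $m\ne j$, pairing $x_{ij}$ with $b_l$ and with $c_m$ gives
$$A-\lambda_{ij}g\le0,\qquad \lambda_{ij}A'-g\le0.$$
Therefore
$$(x_{ij},x_{lm})=(A-\lambda_{ij}g)+\lambda_{lm}(\lambda_{ij}A'-g)\le0.\tag{1}$$

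Suppose that (1) is always strict. Then every set $\{b_i,b_l,c_j,c_m\}$ supports a non-negative root. For each of the three perfect matchings of $\{0,1,2,3\}$, take the four such supports in which both $\{i,l\}$ and $\{j,m\}$ belong to that matching. These twelve supports have pairwise symmetric differences of size at least 4. We obtain twelve roots with pairwise non-positive inner products, in an open half-space of an eight-dimensional space. This contradicts (H).

So equality holds in (1) for some indices. Then $A=\lambda_{ij}g$ and $A'=g/\lambda_{ij}$, so $A'>0$ and $AA'=g^2$.

Write $q=\sum s_jc_j$ and $\tau=\sum s_j$. Since $(q,c_j)=(b,c_j)=-g$, we have
$$-g\tau=|q|^2=A'\tau^2+\sum_j s_j^2\bigl(|c_j|^2-A'\bigr)\ge A'\tau^2.$$
It follows that $|q|^2\le g^2/A'=A$. Hence $\kappa=1+|q|^2-A\le1$. ∎

## 6. Proof of Theorem A

Suppose that $r\ge9$ and the arrangement is not classical. By Section 5, no base has a tail of length at least 5, and no base has two tails as in Lemma 5.3. We go through the cases of Proposition 3.2.

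**A path $\alpha_1,\dots,\alpha_r$.** The part to the right of $\alpha_4$ has at least five vertices. By Lemma 4.2, the part to its left is a tail, of length 3. Likewise, the part to the right of $\alpha_6$ is a tail, of length at least 3. One of the two sides of $\alpha_5$ is also a tail. So Lemma 5.3 applies to the edge $\alpha_4\alpha_5$ or to the edge $\alpha_5\alpha_6$, a contradiction.

In the other two cases, each leg and each terminal segment of a leg is a tail at the vertex to which it is attached. Indeed, the remainder of the diagram is not a tail, by the last assertion of Lemma 4.3, so Lemma 4.2 applies. In particular, all legs have length at most 4.

**A vertex with three legs.** The lengths must be $(4,3,1)$ or $(4,4,1)$. Lemma 5.3 applies to the edge joining the centre to a leg of length 4, a contradiction.

**A triangle with legs.** The two leg lengths sum to at least 6. By Lemma 5.3, they are not both at least 3. So they are $4$ and $2$, and $r=9$.

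We have shown that *every* base has this last diagram. Write its triangle as $\{b,c,e\}$. Let the leg of length 4 be attached to $b$ and start at $t$, and let the leg of length 2 be attached to $c$ and start at $t'$.

Cross the wall of a vertex of the triangle. The new diagram again has nine edges. By Lemma 2.3, the only possible change is to move the single edge among the neighbours of that vertex.

- At $e$, there is no other position for this edge.
- At $b$, replacing $ce$ by $te$ gives leg lengths $(3,3)$. Replacing it by $tc$ gives three legs.
- At $c$, replacing $be$ by $t'e$ gives leg lengths $(5,1)$. Replacing it by $t'b$ gives three legs.

All these changes are excluded. So the triangle persists under every sequence of wall crossings in the flat $\operatorname{span}(b,c,e)$. Every base of this flat then has a triangle as its diagram, contrary to (SG). ∎

## 7. Proof of Theorem B

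### Rank 3

Consider an irreducible acute arrangement of $n$ lines in the real projective plane. Let $t_j$ be the number of points on exactly $j$ lines. Melchior's inequality [M] states that
$$t_2\ge3+\sum_{j\ge4}(j-3)t_j.$$

For a line $H$ with root $\alpha$, let $d_H$ be the number of double points on $H$. The other lines through those points have roots orthogonal to $\alpha$. So they all pass through the projective point $[\alpha]$. Distinct lines $H$ give distinct points $[\alpha]$. Hence
$$2t_2-3n=\sum_H(d_H-3)\le\sum_{j\ge4}(j-3)t_j\le t_2-3,$$
and therefore
$$t_2\le3n-3.$$

Panov and Tahar [PT, Theorem 1.5], building on Green and Tao [GT], proved the following. For each $K$, apart from finitely many combinatorial types, a simplicial arrangement of $n$ lines with at most $Kn$ double points is a near-pencil or is combinatorially equivalent to a regular arrangement. Regular arrangements are projectively rigid [PT, Remark 1.4], and near-pencils are reducible. Taking $K=3$ proves Theorem B in rank 3.

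### Ranks 4 to 8

We first show that a regular flat $Y$ of rank 3, in an irreducible acute arrangement of rank at least 4, has $m\le69$.

Extend a base of $Y$ by one adjacent simple root. This reduces the claim to an irreducible arrangement of rank 4. Let $Q\subset Y$ be the polytope of Section 4, and let $v$ be its number of vertices.

Join two vertices of $Q$ when their difference is a root. The flat $Y$ has at most $2m+1$ root lines, and no three vertices are collinear. So this graph has maximum degree at most $2m+1$. By Lemma 4.1(4) and (H), it has no independent set of size 5. Thus $v\le4(2m+2)$.

Every closed chamber of $Y$ contains the negative of a vertex of $Q$, and these points are nonzero. Exactly $4m$ closed chambers contain a nonzero point over the centre of the $m$-gon. Every other projective point lies on at most four lines, so a nonzero vector over it lies in at most eight closed chambers. Hence $Y$ has at most $8v+4m\le68m+64$ chambers.

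On the other hand, the $m$ side planes are in general position and already cut $Y$ into $m^2-m+2$ regions. This gives $m\le69$.

Combining this with the rank 3 case, we obtain a constant $M$ that bounds the number of root lines in every irreducible rank 3 flat of every irreducible acute arrangement of rank at least 4. A plane with at least three root lines lies in such a flat, so it too has at most $M$ root lines. A reducible rank 3 flat then has at most $M+1$.

Let $n(E)$ denote the number of root lines of $E$. For any root $\gamma$,
$$n(E)\le1+M\,n(E/\mathbb R\gamma).\tag{2}$$
The quotient is irreducible and acute by Lemma 2.2.

If $r=4$, the two-dimensional flats of the quotient come from rank 3 flats of $E$, so each has at most $M+1$ root lines. If the quotient is regular, this bounds its parameter $m$. By the rank 3 case, $n(E/\mathbb R\gamma)$ is therefore bounded. Now (2) bounds $n(E)$ in rank 4, and then successively in ranks 5 to 8. ∎

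## 8. Applications

### Proof of Theorem C

Consider a plane with at least three vectors of $\mathcal V$, at angles $\varphi_\alpha$. Condition (V2) says that
$$\sum_\alpha|\alpha|^2e^{2i\varphi_\alpha}=0.$$
A gap of at least $\pi/2$ between consecutive lines would put the points $e^{2i\varphi_\alpha}$ in a closed semicircle, with at least one in its interior. The sum could not then vanish. Together with (V3), this shows that the arrangement is acute.

Let $r\ge9$. Take the orthogonal vectors $e_i$ given by Theorem A, and put $c_i=|e_i|^{-2}$. For any index set $I$, and any $x$ in the span of the $e_i-e_j$ with $i,j\in I$, expansion gives
$$\sum_{i<j\text{ in }I}c_ic_j\,(x,e_i-e_j)^2=\Bigl(\sum_{i\in I}c_i\Bigr)|x|^2.\tag{3}$$
The quadratic forms $(x,e_i-e_j)^2$ on this span are linearly independent.

In type $A$, write the vectors as $\sqrt{\mu_{ij}}\,(e_i-e_j)$. Comparing (V1) with (3) gives $\mu_{ij}=t\,c_ic_j$ for a constant $t>0$.

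In the other case, write the vectors as $\sqrt{\mu^\pm_{ij}}\,(e_i\pm e_j)$ and $\sqrt{\nu_i}\,e_i$, with $\nu_i\ge0$. The mixed terms of (V1) give $\mu^+_{ij}=\mu^-_{ij}$. Comparing (V2) with (3) for each three-element set $I$ gives $\mu^\pm_{ij}=t\,c_ic_j$ for a single constant $t>0$. The diagonal terms of (V1) now read
$$\nu_i+2t\,c_i\sum_{j\ne i}c_j=c_i.$$
Thus $\nu_i=2t\,c_i(c_i+c_0)$, where $c_0=1/(2t)-\sum_{j=1}^rc_j$.

Replacing $c$ by $\sqrt t\,c$ gives $A_r(c)$ or $B_r(c)$. Freeness follows because restrictions of real reflection arrangements are free [OT].

In ranks 3 to 8, Theorem B bounds the number of vectors unless the arrangement is regular. By [BPV, Section 12], the irreducible ∨-systems on the catalogued simplicial line arrangements, which include the regular ones, all belong to the Schreiber–Veselov list [SV]. The systems in that list have bounded size. ∎

### Proof of Theorem D

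Each two-dimensional flat is parallel to a two-dimensional face of the inscribed zonotope. This face is a centrally symmetric $2m$-gon inscribed in a circle, and its edge directions are the $m$ root lines of the flat.

Each exterior angle is half the sum of the central angles of two consecutive edges. The central angles of $m$ consecutive edges sum to $\pi$. So the exterior angles equal $\pi/2$ when $m=2$, and are smaller when $m\ge3$. Hence a strongly inscribable arrangement is acute.

Theorem A proves the conjecture for $r\ge9$. Theorem B gives finiteness in ranks 3 to 8, because only finitely many regular arrangements are strongly inscribable for some inner product [MS]. ∎
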